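# One-loop QCD corrections to Higgs plus any number of equal-helicity gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete one-loop amplitude for a Higgs boson and $n$ gluons of equal helicity in the infinite top-mass limit. The result holds for every $n$, in full colour and to all orders in the dimensional regulator. It includes the rational term, for which explicit formulas were available only for $n\le4$. We also obtain the leading-order amplitude with exact top-mass dependence for every $n$. For arbitrary gluon helicities we prove that, in dimensional reduction and a suitable gauge, an $N$-point loop containing the Higgs vertex has rank at most $N-3$, so that it generates neither bubbles nor rational terms.

## 1. Introduction

Gluon-fusion production of a Higgs boson with jets is the main irreducible background to vector boson fusion. Its QCD corrections are large, and they are usually computed in the limit $m_t\to\infty$.

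Van Deurzen et al. [1] computed Higgs plus two jets at next-to-leading order (NLO), following Ref. [2]. They evaluated the one-loop matrix elements numerically for four partons and for some five-parton channels. They also showed that the rank-$(N+1)$ terms of an $N$-point integrand cancel against a denominator. Since then, three jets have been treated numerically at NLO [3]. Amplitudes are now known at two loops for four partons at leading colour [4], and at three loops for three partons [5].

Analytic progress in multiplicity has been slower. All one-loop amplitudes are known for three [6] and four [7] partons. In the decomposition $H=\phi+\phi^\dagger$ [8], some infinite series are known for one of the two summands [9,10], but a Higgs amplitude needs both. For equal helicities, Badger and Glover [11] found the cut-constructible part for all $n$ and the rational part for $n=4$. The case $n=5$ was studied in Ref. [12], where the rational coefficients are not given. With exact top mass, Ellis and Seth [13] obtained the leading-order equal-helicity amplitudes for $n\le5$.

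In this letter we remove the restriction on $n$ in both problems. To our knowledge these are the first complete one-loop amplitudes of the physical Higgs boson at arbitrary multiplicity. Because the corresponding tree amplitude is nonzero, the effective-theory result enters Higgs plus $n-2$ jets at NLO. We also strengthen the rank bound of Ref. [1] for all helicities.

The calculation builds on the self-dual field that generates positive-helicity gluons [14], and on the reduction of spinning to scalar propagators in such a field [15]. Our massive propagator is an off-shell relative of the amplitudes and all-plus integrands of Refs. [16]. Sewing off-shell all-plus currents into loops goes back to Mahlon [17].

Section 2 gives the setup, Section 3 the effective-theory amplitudes, and Section 4 the top-mass dependence. Appendices A–D contain the proofs, and Appendix E a benchmark point.

## 2. Computational setup

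The gluonic Lagrangian is
$$
\mathcal L=-\tfrac14(1+h)\,G^a_{\mu\nu}G^{a\,\mu\nu},\qquad h=g_{\rm eff}H,\qquad g_{\rm eff}=-\frac{\alpha_s}{3\pi v}+\mathcal O(\alpha_s^2),\tag{1}
$$
and there are $n_f$ massless quarks. The $(4-2\epsilon)$-dimensional loop momentum has four-dimensional part $\ell$ and square $\ell^2-\mu^2$. Internal gluons have $D_s-2$ states, with $D_s=4$ in dimensional reduction (DRED) and $D_s=4-2\epsilon$ in the 't Hooft–Veltman scheme. Amplitudes are unrenormalized, and external momenta are generic and outgoing.

We evaluate the one-loop background-field action on the perturbative solution of the classical equations. This generates the one-loop amplitudes, independently of the background-covariant gauge fixing [18]. Appendix A uses this freedom to prove the following.

**Proposition.** *There is a gauge in which, for any partons and helicities, every $N$-point loop containing a Higgs vertex has rank at most $N-1$. For one Higgs boson and external gluons only, in DRED, the rank is at most $N-3$. In that case the rational term comes entirely from scalar loops without a Higgs vertex, and at leading colour it is proportional to $1-n_f/N_c$.*

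The last statement extends an observation used in Ref. [11] for four equal-helicity gluons to all multiplicities and helicities.

Gluon labels are taken modulo $n$. The Higgs momentum is $q=-P$, with $P=\sum_ip_i$ and $q^2=m_H^2$. In spinor expressions a momentum stands for $p=|p\rangle[p|+|p]\langle p|$, and $\mathrm{tr}_2$ is the trace over two-component spinors. We set
$$
s_{ij}=\langle ij\rangle[ji],\qquad \Omega=\langle12\rangle\langle23\rangle\cdots\langle n1\rangle,\qquad x_{ab}=p_{a+1}+\dots+p_b .
$$
For a loop particle of mass $m$, which is zero unless the top quark is meant, let
$$
\ell_a=\ell+x_{0a},\qquad \omega=m^2+\mu^2,\qquad d_a=\ell_a^2-\omega,\qquad M_k=\ell_{k-1}\ell_k-\omega .
$$
Writing $\int$ for $\int d^{4-2\epsilon}\ell/(i\pi^{2-\epsilon})$, we define, for $i<j$,
$$
\mathcal I_{ij}=\frac{[i|M_{i+1}\cdots M_{j-1}|j]}{d_{i-1}d_i\cdots d_j},\qquad 
T[z]=\sum_{i=1}^n\ \sum_{j=i+1}^{i+n-1}\langle ji\rangle\int z\,\mathcal I_{ij}.\tag{2}
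$$

We also need three operations on triangular arrays $f_{ij}$, $i\le j$. The *profile* of $f$ at a spinor $\lambda$ is
$$
f(a,b;\lambda)=\sum_{a<i\le j\le b}\langle\lambda i\rangle f_{ij}\langle j\lambda\rangle .\tag{3}
$$
The second difference of a function $\Phi(a,b)$ is
$$
\Delta_{ij}\Phi=\Phi(i-1,j)-\Phi(i,j)-\Phi(i-1,j-1)+\Phi(i,j-1),
$$
with terms having $a\ge b$ omitted. It inverts Eq. (3), since $\Delta_{ij}f=\langle\lambda i\rangle f_{ij}\langle j\lambda\rangle$. Finally, for a momentum $k$,
$$
(\mathbb P_kf)_{ij}=\Delta_{ij}\,\frac{f(a,b;\lambda_{ab})}{K_{ab}^2\,\langle\lambda_{ab}\,i\rangle\langle j\,\lambda_{ab}\rangle},\qquad K_{ab}=k+x_{ab},\quad|\lambda_{ab}\rangle=K_{ab}|\xi].\tag{4}
$$
Terms whose profile vanishes identically are omitted. The reference spinor $\xi$ enters as in Ref. [19], and Eq. (4) is independent of it (Appendix B).

## 3. Virtual corrections to $H+n$ gluons

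With $\mathrm{tr}(T^aT^b)=\delta^{ab}$, the colour decomposition through one loop is
$$
\mathcal A_n=-\frac{g_{\rm eff}}2g^{n-2}\sum_{S_n/Z_n}\Big\{C_{\rm f}\,A^{(0)}+\frac{g^2}{(4\pi)^{2-\epsilon}}\Big[\tfrac12C_{\rm ad}\,A^{g}+n_fC_{\rm f}\,A^{f}\Big]\Big\}.\tag{5}
$$
Here $C_{\rm f}$ and $C_{\rm ad}$ are the traces of $T^{c_1}\cdots T^{c_n}$ in the fundamental and adjoint representations.

Two arrays of traceless $2\times2$ matrices enter the result. The first is
$$
\Sigma_{ii}=|i][i|,\qquad \Sigma_{ij}=|i][j|+|j][i|\quad(i<j).\tag{6}
$$
The second, $V$, is obtained by applying $\Delta_{kl}$ to the following identity in the spinor $\rho$:
$$
\langle\rho|V(a,b;\rho)|\rho\rangle=-\sum_{a<i<j\le b}\langle\rho i\rangle\langle j\rho\rangle\int\mu^2\langle\rho|\ell_a\ell_b|\rho\rangle\,\mathcal I_{ij}.\tag{7}
$$

**Theorem 1.** *For $n\ge2$ positive-helicity gluons, $A^{(0)}=m_H^4/\Omega$ and, to all orders in $\epsilon$,*
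$$
\Omega A^g=-m_H^4\,T[1]+(D_s-4)\,m_H^2\,T[\mu^2]+(D_s-2)R_n,\qquad \Omega A^f=-2R_n,\tag{8}
$$
*where*
$$
R_n=\sum_{i=1}^n\ \sum_{i\le j<k<l<i+n}\langle jk\rangle\langle li\rangle\,\mathrm{tr}_2(X_{ij}Y_{kl}),\qquad X=\mathbb P_q(q\Sigma q),\quad Y=\mathbb P_0V .\tag{9}
$$

The tree amplitude is the known one [8]. The all-minus amplitudes follow by parity.

### 3.1 Explicit form

Let $I_3$ and $I_4$ be the scalar triangle and box, $\int 1/(d\cdots d)$, labelled by consecutive external momenta. With $Q=x_{i,j-1}$, Appendix D gives the exact reduction
$$
\begin{aligned}
T[1]={}&\sum_{i=1}^n2p_i\!\cdot\!P\;I_3(p_i,P-p_i)\\
&+\frac12\sum_{i=1}^n\sum_{j=i+2}^{i+n-1}\big[4(p_i\!\cdot\!Q)(p_j\!\cdot\!Q)-s_{ij}Q^2\big]I_4(p_i,Q,p_j)+E_n,
\end{aligned}\tag{10}
$$
$$
E_n=-\sum_{i=1}^n\sum_{j=i+3}^{i+n-1}\sum_{b=i+1}^{j-2}\langle ji\rangle\int\omega\,\frac{[i|x_{ib}\,p_{b+1}M_{b+2}\cdots M_{j-1}|j]}{d_{i-1}d_i\;d_bd_{b+1}\cdots d_j}.\tag{11}
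$$
For massless loops $E_n=\mathcal O(\epsilon)$. Moreover $T[\mu^2]=m_H^2+\mathcal O(\epsilon)$, and
$$
V_{kl}=\frac13\sum_{k\le r\le s\le l}\frac{[ks][rl]+[kl][rs]}{S_{krsl}}\;|r\rangle\langle s|+\mathcal O(\epsilon).\tag{12}
$$
The factor $S$ is the product of the factorials of the multiplicities of its indices. The traceless part of Eq. (12) is understood; the trace would drop out of Eq. (9) in any case.

The triangles and boxes of Eq. (10) reproduce the cut-constructible part of Ref. [11]. Equations (9) and (12) supply the missing rational term for every $n$, as a finite sum of spinor products.

### 3.2 Comparison with known results

For $n=2$ the sum in Eq. (9) is empty. With $D_s=4-2\epsilon$ we find
$$
\frac{A^g}{A^{(0)}}=-\frac{2}{\epsilon^2}\,\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)}\,(-m_H^2)^{-\epsilon}\Big[1+\frac{\epsilon^3}{(1-\epsilon)(1-2\epsilon)}\Big],
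$$
which is the one-loop gluon form factor to all orders in $\epsilon$ [20].

For $n=3$ and $\epsilon\to0$ we obtain $R_3=(s_{12}s_{23}+s_{23}s_{31}+s_{31}s_{12})/6$, in agreement with Ref. [6]. For $n=4$, Appendix E shows exact agreement with Ref. [11] at a rational kinematic point.

## 4. Exact top-mass dependence

**Theorem 2.** *The top-quark loop amplitude for a Higgs boson and $n\ge2$ positive-helicity gluons is*
$$
\mathcal A_n^{\rm top}=\frac{g^nm_t^2}{16\pi^2v}\sum_{S_n/Z_n}C_{\rm f}\;\frac{(4m_t^2-m_H^2)\,T[1]+4m_H^2}{\Omega},\tag{13}
$$
*where $T[1]$ is given by Eqs. (10) and (11) in four dimensions, with $\omega=m_t^2$.*

For $n=2,3,4$ this coincides term by term with Eqs. (4.1)–(4.3) of Ref. [13], up to the sign convention for $g$. For $n=5$ the box, triangle and rational terms agree as well. The pentagon terms are written differently there, and we have not compared them.

The same function $T[1]$ thus governs both the leading-order mass dependence and, at zero mass, the transcendental part of the NLO correction.

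## 5. Conclusions

We obtained the one-loop amplitudes for a Higgs boson and any number of equal-helicity gluons, both as the virtual correction in the effective theory and as the leading order with a massive top quark. We also lowered the rank bound of Ref. [1] for loops containing the Higgs vertex.

The rank bound holds for all helicities, whereas the closed formulas cover the two equal-helicity configurations. We have computed no cross sections. The advance is in multiplicity, and it complements the higher-loop results of Refs. [4,5].

## Appendix A. Rank of the integrands

Let $\Pi_\mu=iD_\mu=i\partial_\mu+A_\mu$, with the coupling absorbed in $A$, and let $F_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$. Then $\mathcal L=(1+h)\,\mathrm{tr}F^2/(2g^2)$.

Write $1+h=e^{2\theta}$. For the gluon fluctuation $\alpha$ choose the gauge-fixing term $-\frac12e^{-2\theta}[D^\mu(e^{2\theta}\alpha_\mu)]^2$. Background gauges were applied to this process in Ref. [6]. The weighted operators below are familiar from Morse theory and from theories with local couplings [21].

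The derivative part of the kinetic operator is
$$
e^{-2\theta}D^\nu\big[e^{2\theta}(D_\nu\alpha_\mu-D_\mu\alpha_\nu)\big]+D_\mu\big[e^{-2\theta}D^\nu(e^{2\theta}\alpha_\nu)\big].
$$
Its $\theta$-dependent terms add up to $2\partial^\nu\theta\,D_\nu\alpha_\mu+2(\partial_\mu\partial^\nu\theta)\alpha_\nu$. The ghost operator is $D^2+2\partial\theta\cdot D$. Rescaling $\alpha$ and the ghosts by $e^{-\theta}$ has unit Jacobian in dimensional regularization and removes the terms $\partial\theta\cdot D$. The operators become
$$
O_0=\Pi^2-\mu^2+\Box\theta+(\partial\theta)^2,\qquad (O_1)_{\mu\nu}=O_0\,g_{\mu\nu}+2F_{\mu\nu}-2\partial_\mu\partial_\nu\theta .\tag{A1}
$$
Here $O_1$ acts on the four-dimensional components. The ghosts and the other $D_s-4$ components have the operator $O_0$. With external quarks, $\theta$ also appears as a factor $e^{-\theta}$ in the vertex joining a quark and a gluon line of the loop.

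No Higgs vertex now carries loop momentum. All other vertices are at most linear in it, so a gluon or ghost loop with a Higgs vertex has rank at most $N-1$. In a mixed loop, each quark propagator supplies one power, and each chain of $k$ gluon propagators supplies at most $k-1$. The same bound follows. Closed quark loops contain no Higgs vertex.

For external gluons only, and with $\hat\Pi=\gamma\cdot\Pi$, the one-loop action is
$$
i\Gamma=-\tfrac12\mathrm{Tr}\ln O_1+\big(1-\tfrac{D_s-4}2\big)\mathrm{Tr}\ln O_0+\tfrac{n_f}2\mathrm{Tr}\ln(\hat\Pi^2-\mu^2).\tag{A2}
$$
Put $G=(\Pi^2-\omega)^{-1}$, $\mathcal G=(\Pi^2-\omega+2F)^{-1}$ and $\tau_{\mu\nu}=q_\mu q_\nu-\frac12m_H^2g_{\mu\nu}$. To first order, $h$ adds $h\tau$ to $O_1$ and $-\frac12m_H^2h$ to $O_0$. Since $\tau^\mu{}_\mu=-m_H^2$, the loops with a Higgs vertex sum to
$$
i\Gamma_h=-\tfrac12\mathrm{Tr}\big[h\tau(\mathcal G-G)\big]+\tfrac14(D_s-4)\,m_H^2\,\mathrm{Tr}[hG].\tag{A3}
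$$

Now $\mathcal G-G=-2GFG+4GFGF\mathcal G$. The first term drops out because $\tau$ is symmetric and $F$ is antisymmetric. For $D_s=4$, every remaining diagram has at least three vertices free of loop momentum, so its rank is at most $N-3$. Tensor reduction of such integrals stops at scalar triangles.

We use the criterion of Ref. [22]: up to $\mathcal O(\epsilon)$, massless $N$-point integrals of rank at most $N-2$ reduce to scalar boxes, triangles and bubbles with no additional rational term. In the loops without a Higgs vertex, a single insertion of $F$ has vanishing spin trace, and terms with two or more satisfy the criterion. What remains is
$$
-\mathrm{Tr}_{\rm ad}\ln(\Pi^2-\mu^2)+2n_f\mathrm{Tr}_{\rm f}\ln(\Pi^2-\mu^2).
$$
At leading colour the adjoint trace is $2N_c$ times the fundamental one. This proves the Proposition.

## Appendix B. Propagators in the all-plus background

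### B.1 The background

Fix a spinor $\eta$. We write the part of a field or operator that contains the ordered gluons $a+1,\dots,b$ as
$$
g^{b-a}\,T^{c_{a+1}}\cdots T^{c_b}\;\frac{f(a,b)}{\langle\eta\,a{+}1\rangle\langle a{+}1\,a{+}2\rangle\cdots\langle b\,\eta\rangle}.
$$
An operator has momentum $\ell_a$ on its left and $\ell_b$ on its right. Apart from terms in which one factor contains no gluon, products are
$$
(ff')(a,b)=\sum_{a<k<b}w_k\,f(a,k)f'(k,b),\qquad w_k=\frac{\langle k\,k{+}1\rangle}{\langle k\eta\rangle\langle\eta\,k{+}1\rangle}.
$$
The matrices $\pi_k=|\eta\rangle\langle k|/\langle k\eta\rangle$ have unit trace and obey
$$
w_k|\eta\rangle\langle\eta|=\pi_k-\pi_{k+1},\qquad \pi_kp_k=0,\qquad p_k\pi_k=p_k .\tag{B1}
$$
The following sum therefore telescopes:
$$
\sum_{a<k<b}w_k\langle\eta|x_{ak}x_{ab}|\eta\rangle=-x_{ab}^2 .\tag{B2}
$$

The classical field of the positive-helicity gluons is $A^\mu(a,b)=\frac12\langle\eta|\gamma^\mu x_{ab}|\eta\rangle$ [14]. It satisfies $A\cdot A=\partial\cdot A=0$, so $\Pi^2(a,b)=\langle\eta|\ell_a\ell_b|\eta\rangle$.

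Write $\hat\Pi^2=\Pi^2+\Sigma$ on square spinors and $\hat\Pi^2=\Pi^2+\Sigma^-$ on angle spinors. Multiplying out gives
$$
\Sigma(a,b)=x_{ab}|\eta\rangle\langle\eta|x_{ab},\qquad \Sigma^-(a,b)=-|\eta\rangle\langle\eta|\Big(x_{ab}^2+\sum_{a<k<b}w_k\langle\eta|x_{ak}x_{ab}|\eta\rangle\Big).
$$
By Eq. (B2), $\Sigma^-=0$, so the field is self-dual. The first expression is the profile of Eq. (6) at $\eta$.

### B.2 Rules for arrays

Any $f$ with no zero-gluon term is the profile at $\eta$ of a unique array. The identity $\sum_{c=k}^{l-1}w_c=\langle kl\rangle/(\langle k\eta\rangle\langle\eta l\rangle)$ gives
$$
(ff')_{ij}=\sum_{i\le k<l\le j}f_{ik}\langle kl\rangle f'_{lj},\qquad \mathrm{tr}f=\frac1\Omega\sum_{i=1}^n\sum_{j=i}^{i+n-1}f_{ij}\langle ji\rangle .\tag{B3}
$$
From here on, a colour trace denotes the coefficient of $g^n\mathrm{tr}(T^{c_1}\cdots T^{c_n})$ in the relevant representation. Its $n$ cyclic terms carry the weights $w_c/\Omega$. For an operator, the second formula holds under the loop integral, after shifts of $\ell$.

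The array of $\langle\rho|\hat A$ is diagonal, with entries $-\langle\rho\eta\rangle[i|/\langle i\eta\rangle$. Adding the momentum term and using the Schouten identity, we get
$$
\begin{aligned}
(f\,\langle\rho|\hat\Pi)_{ij}&=f_{ij}\langle\rho|\ell_j+\sum_{i\le k<j}f_{ik}\langle\rho k\rangle[j|,\\
(\langle\rho|\hat\Pi\,f)_{ij}&=f_{ij}\langle\rho|\ell_{i-1}-\sum_{i<k\le j}f_{kj}\langle\rho k\rangle[i| .
\end{aligned}\tag{B4}
$$
These rules do not contain $\eta$. We may therefore evaluate them at $\eta=\rho$, where $\langle\rho|\hat A=0$. On profiles at $\rho$ they reduce to multiplication by $\langle\rho|\ell_b$ and $\langle\rho|\ell_a$, respectively. In particular, $\nabla_\mu f=[f,\Pi_\mu]$ obeys
$$
(\langle\rho|\hat\nabla f)(a,b;\rho)=\langle\rho|K_{ab}\,f(a,b;\rho).\tag{B5}
$$
Here $K_{ab}=k+x_{ab}$, with $k=q$ for fields linear in $h$ and $k=0$ otherwise.

### B.3 Scalar propagator

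Define $U_{ab}=\ell_aM_{a+1}\cdots M_b/(d_a\cdots d_b)$ and $W_{ab}=U_{ab}\ell_b$. We claim that
$$
G(a,b)=\langle\eta|W_{ab}|\eta\rangle/\omega .\tag{B6}
$$
From $M_k\ell_k=d_k\ell_{k-1}-\omega p_k$ and $M_k=d_k-p_k\ell_k$ we have
$$
W_{ak}-W_{a,k-1}=-\omega\,U_{a,k-1}\,p_k/d_k,\qquad (W_{ak}-W_{a,k-1})\ell_k=\omega\,(U_{ak}-U_{a,k-1}).
$$
Summation by parts with Eq. (B1) then gives
$$
\begin{aligned}
\sum_{a<k<b}w_k\langle\eta|W_{ak}|\eta\rangle\langle\eta|\ell_k\ell_b|\eta\rangle
&=\sum_{a<k\le b}\langle\eta|(W_{ak}-W_{a,k-1})\ell_k\ell_b|\eta\rangle-\ell_b^2\langle\eta|W_{ab}|\eta\rangle\\
&=-d_b\langle\eta|W_{ab}|\eta\rangle-\omega\langle\eta|\ell_a\ell_b|\eta\rangle/d_a .
\end{aligned}
$$
This is the equation $G(\Pi^2-\omega)=1$, which proves Eq. (B6).

Using also $\ell_{i-1}M_i=d_{i-1}\ell_i+\omega p_i$, the second difference of Eq. (B6) yields $G=G'+G''$ with
$$
G''_{ij}=-\omega\,\mathcal I_{ij}\quad(i<j),\qquad G''_{ii}=0 .\tag{B7}
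$$
The remainder $G'$ consists of the free propagators $1/d_a$ and the terms $-\langle\eta|\ell_{i-1}p_i|\eta\rangle/(d_{i-1}d_i)$. The latter integrate to zero.

### B.4 Spinor propagator

Because $\Sigma^-=0$, the inverse of $\Pi^2+\Sigma-\omega$ is $G_+=(\hat\Pi G\hat\Pi-1)/\omega$, as in Ref. [15]. The identity $2\Pi_\mu G\Pi^\mu=\Pi^2G+G\Pi^2-\nabla^2G$ gives
$$
\omega\,\mathrm{tr}_2G_+=2\omega G-\nabla^2G .
$$
The unintegrated $G_+$ is regular at $\omega=0$, so $\nabla^2G'$ vanishes there.

Now $\nabla^2G'$ is a linear combination of the functions that make up $G'$, with coefficients independent of $\ell$ and $\omega$. At $\omega=0$ these functions are linearly independent, as their double and single cuts show. Hence $\nabla^2G'=0$ for all $\omega$, and
$$
\mathrm{tr}_2G_+=2G-\nabla^2(G''/\omega).
$$
Under the trace with $h$, the operator $\nabla^2$ becomes $m_H^2$. With $\kappa=i/(4\pi)^{2-\epsilon}$, Eqs. (B3) and (B7) give
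$$
\mathrm{Tr}[hG]=-\kappa h\,\frac{T[\omega]}\Omega,\qquad \mathrm{Tr}[h\,\mathrm{tr}_2G_+]=\kappa h\,\frac{T[m_H^2-2\omega]}\Omega .\tag{B8}
$$

### B.5 The inverse of $\nabla^2$

We show that $\nabla^2\mathbb P_kf=f$. Let $Z^{cd}$ be the array whose profile at $\lambda_{cd}$ is $\delta_{ac}\delta_{bd}$. Equation (4) reads
$$
\mathbb P_kf=\sum_{c<d}Z^{cd}\,f(c,d;\lambda_{cd})/K_{cd}^2 .
$$
By Eq. (B5), $\hat\nabla|\lambda_{cd}\rangle$ acts on $Z^{cd}$ as $K_{cd}|\lambda_{cd}\rangle=K_{cd}^2|\xi]$. Self-duality implies $\langle\rho|\hat\nabla\hat\nabla|\lambda\rangle=\langle\rho\lambda\rangle\nabla^2$. Therefore
$$
\nabla^2\mathbb P_kf=\langle\rho|\hat\nabla|\xi]\,u,\qquad u=\sum_{c<d}Z^{cd}\,\frac{f(c,d;\lambda_{cd})}{\langle\rho\lambda_{cd}\rangle}.
$$
We claim that
$$
u_{ij}=\frac1{\langle\rho i\rangle\langle j\rho\rangle}\,\Delta_{ij}\frac{f(a,b;\rho)}{\langle\rho\lambda_{ab}\rangle}.
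$$
The right side has no pole at $\rho=\lambda_i$, because there neither $f(a,b;\rho)$ nor $\langle\rho|K_{ab}$ changes between $a=i-1$ and $a=i$. The same holds at $\rho=\lambda_j$. At $\rho=\lambda_{ab}$ the two sides have equal residues. Their difference is thus free of poles and homogeneous of degree $-1$ in $\rho$, so it vanishes.

Hence $u(a,b;\rho)=f(a,b;\rho)/\langle\rho|K_{ab}|\xi]$, and Eq. (B5) gives $\nabla^2\mathbb P_kf=f$. The operator $\nabla^2$ is triangular in the number of gluons, with diagonal entries $K_{ab}^2$. The solution is therefore unique and independent of $\xi$. For $k=0$ the argument applies to arrays with vanishing one-gluon entries, such as $V$.

## Appendix C. Derivation of the amplitudes

**Tree level.** We have $\mathrm{tr}F^2=-\frac12\mathrm{tr}\,\mathrm{tr}_2\Sigma^2$. Put $y_a=\langle\eta|x_{0a}P|\eta\rangle$. Over one period $\sum w_a=0$, while $\sum w_ay_a=-m_H^2$ by Eq. (B2). Thus
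$$
\Omega\;\mathrm{tr}\,\mathrm{tr}_2\Sigma^2=-\sum_{a,b}w_aw_b(y_a-y_b)^2=2m_H^4 .
$$
This gives $A^{(0)}$ and the prefactor in Eq. (5).

**Loops with a Higgs vertex.** In spinor notation, the term $2F$ in $O_1$ acts as $\Sigma$ on one index and as $\Sigma^-$ on the other. The symmetric part of $\mathcal G_{\mu\nu}$ is therefore $\frac12g_{\mu\nu}\mathrm{tr}_2G_+$. Equations (A3) and (B8) give
$$
i\Gamma_h=\frac{\kappa h}{4\Omega}\Big(m_H^4T[1]-(D_s-4)m_H^2T[\mu^2]\Big),
$$
which accounts for the first two terms of $A^g$.

**Loops without a Higgs vertex.** The Higgs field also shifts the classical solution, $A\to A+a$. We need the variation of Eq. (A2) under this shift.

The two chiral blocks of $\hat\Pi^2$ are products of the same two operators in opposite orders, so their traced logarithms have equal variations. On angle spinors the propagator is $G$ times the unit matrix, and the traceless $\delta\Sigma^-$ drops out. Each block thus contributes $2\,\delta L$, where
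$$
\delta L=\delta\,\mathrm{Tr}\ln(\Pi^2-\mu^2)=\mathrm{tr}(a\cdot J),\qquad J_\mu(x)=\langle x|\{\Pi_\mu,G\}|x\rangle .
$$
For the same reason $\delta\Sigma^-$ drops out of $\mathrm{Tr}\ln O_1$, which contributes two square-spinor blocks, or $4\,\delta L$. In total,
$$
i\,\delta\Gamma=-\tfrac12(D_s-2)\,\delta L_{\rm ad}+2n_f\,\delta L_{\rm f}.\tag{C1}
$$

The contribution of $G'$ to $J$ is scaleless. Hence $J$ contains at least two gluons, and $a$ is needed only with at most $n-2$ gluons, where $K_{ab}^2\neq0$. Equations (B4) and (B5) give
$$
\langle\rho|\hat\nabla\hat J|\rho\rangle(a,b;\rho)=\kappa\int\langle\rho|x_{ab}(\ell_a+\ell_b)|\rho\rangle\,G''(a,b;\rho).
$$
Comparison with Eqs. (7) and (B7) shows that the traceless part of $\hat\nabla\hat J$ is $-2\kappa V$.

Let $\chi=\delta\Sigma^-$, the traceless part of $-\hat\nabla\hat a$. Linearizing $\nabla^\mu[(1+h)F_{\mu\nu}]=0$ and using the Bianchi identity, we obtain
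$$
\hat\nabla\chi=\tfrac12h\,\Sigma\,q .
$$
The operator $\hat\nabla$ is triangular and invertible, and $\hat\nabla\Sigma=0$. The equation is therefore equivalent to $\nabla^2\chi=\frac12h\,q\Sigma q$, so $\chi=\frac12hX$ by Section B.5.

The field $\hat a=-\hat\nabla\psi$ with $\nabla^2\psi=\chi$ produces this $\chi$, and so solves the linearized equation. Integrating by parts,
$$
\delta L=\tfrac12\mathrm{tr}\,\mathrm{tr}_2(\hat J\hat a)=-\tfrac12\mathrm{tr}\,\mathrm{tr}_2\big[(\hat\nabla\hat J)\psi\big]=\kappa\,\mathrm{tr}\,\mathrm{tr}_2(Y\chi)=\frac{\kappa h}{2\Omega}R_n .
$$
The last two steps use $V=\nabla^2Y$ and Eq. (B3). Inserting this into Eq. (C1) completes the proof of Theorem 1.

**Top-quark loop.** Varying $\mathrm{Tr}\ln$ of the Dirac operator with $\delta m=m_tH/v$, and using Eq. (B8), gives
$$
i\Gamma=-\frac{m_t^2}v\,\mathrm{Tr}\big[H(\mathrm{tr}_2G_+ +2G)\big]=\kappa H\,\frac{m_t^2}v\,\frac{T[4\omega-m_H^2]}\Omega .
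$$
Theorem 2 follows from $T[\mu^2]=m_H^2+\mathcal O(\epsilon)$, which is shown next.

## Appendix D. Reduction of the integrals

**Equation (10).** The matrices $M_{ab}=\ell_a\ell_b-\omega$ satisfy
$$
M_{ab}M_{bc}=d_bM_{ac}-\omega\,x_{ab}x_{bc}.
$$
For $j\ge i+2$, apply this identity repeatedly from the left in $\mathcal I_{ij}$. The terms proportional to $\omega$ form $E_n$. What remains is a box with denominator $d_{i-1}d_id_{j-1}d_j$ and numerator $\langle ji\rangle[i|d_i+\ell_iQ|j]$.

The parity-odd part of this numerator integrates to zero. With $\beta_i=2p_i\cdot Q$ and $\beta_j=2p_j\cdot Q$, the even part is
$$
\tfrac12\big[\beta_i\beta_j-s_{ij}Q^2+(\beta_j+s_{ij})d_i-\beta_jd_{i-1}+(\beta_i+s_{ij})d_{j-1}-\beta_id_j\big].
$$
The constant is the box coefficient in Eq. (10). The triangles from $d_i$ and $d_{i-1}$ telescope in $i$, and those from $d_{j-1}$ and $d_j$ telescope in $j$. The boundary terms at the shortest intervals cancel the terms of Eq. (2) with $j=i+1$. Those at the longest intervals give the first sum in Eq. (10).

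**Integrals containing $\mu^2$.** A factor $\mu^2$ turns an integral into $-\epsilon$ times its $(6-2\epsilon)$-dimensional version [23]. These integrals are infrared finite, so only ultraviolet poles survive as $\epsilon\to0$. Write
$$
\mathcal I_{ij}=\frac1{d_{i-1}d_{j-1}d_j}\,[i|\prod_{i<k<j}\Big(1+\frac{\ell_{k-1}p_k}{d_{k-1}}\Big)|j].
$$
Each nontrivial factor improves convergence by one power. The same counting shows that $E_n=\mathcal O(\epsilon)$ for $m=0$. Up to $\mathcal O(\epsilon)$, the only integrals needed are
$$
\int\frac{\mu^2}{d_bd_cd_e}=\frac12,\qquad\int\frac{\mu^2\,\ell_a}{d_bd_cd_e}=-\frac{x_{ab}+x_{ac}+x_{ae}}6,\qquad\int\frac{\mu^2\ell^\mu\ell^\nu}{d_bd_cd_ed_f}=\frac{g^{\mu\nu}}{12}.
$$
The first gives $T[\mu^2]=\frac12\sum_{i\ne j}s_{ij}=m_H^2$ for any mass.

**Equation (12).** Put $e_{ij}=\langle\rho|p_ip_j|\rho\rangle$ and $e_i=\sum_je_{ij}$, with all indices in $a+1,\dots,b$. The other two integrals turn the right side of Eq. (7) into
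$$
\frac16\Big[\sum_{i<j}e_{ij}(2e_i+e_j)+2\sum_{i<j<k}(e_{jk}e_i+e_{ik}e_j)\Big].
$$
Inside the bracket, subtract $\frac32\big(\sum_{i<j}e_{ij}\big)\sum_ke_k$, which is zero. The Schouten identity $e_{ik}e_j=e_{ij}e_k+e_{jk}e_i$ then gives
$$
\frac16\sum_{i\le j\le k}\frac{e_{jk}e_i-e_{ij}e_k}{S_{ijk}}=\frac13\sum_{k\le r\le s\le l}\frac{e_{ks}e_{rl}+e_{kl}e_{rs}}{S_{krsl}}.
$$
The right side follows by inserting the index summed inside $e_i$ or $e_k$ into each of the four ordered positions. Taking the second difference yields Eq. (12).

## Appendix E. Benchmark point for $H+4$ gluons

For $n\le4$ and $\epsilon=0$, only the following entries are needed. They follow from Eq. (4):
$$
Y_{kl}=\frac{L|l][k|L}{6L^2}\quad(l-k=1,2;\ L=p_k+\dots+p_l),\qquad X_{ii}=\frac{q\Sigma_{ii}q}{(q+p_i)^2},
$$
$$
X_{ij}=\frac{1}{(q+p_i+p_j)^2}\;q\Big[\Sigma_{ij}-\frac{\langle i|q|j]}{(q+p_i)^2}\Sigma_{ii}-\frac{\langle j|q|i]}{(q+p_j)^2}\Sigma_{jj}\Big]q\quad(j=i+1).
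$$
The traceless part of $Y$ is again understood. In our normalization, the parity conjugate of Eq. (25) of Ref. [11] reads
$$
\frac{6R_4}\Omega=-\frac{s_{13}\langle2|p_1+p_3|4]^2}{s_{123}\langle12\rangle^2\langle23\rangle^2}+\frac{[34]^2}{\langle12\rangle^2}+\frac{2[34][41]}{\langle12\rangle\langle23\rangle}+\frac{s_{12}s_{34}+s_{123}s_{234}-s_{12}^2}{2\Omega}+\text{cyclic}.\tag{E1}
$$

The two forms can be compared by hand. Take $\lambda_i=(1,z_i)$ with $z=(0,1,2,4)$, and $\tilde\lambda_i=(1,0),(0,1),(1,1),(1,-1)$, with both brackets given by determinants. Then $m_H^2=9$ and $\Omega=-8$. Grouped by the entry of $X$, the terms of Eq. (9) are:

| Entry | $X_{11}$ | $X_{22}$ | $X_{33}$ | $X_{44}$ | $X_{12}$ | $X_{23}$ | $X_{34}$ | $X_{41}$ |
|---|---|---|---|---|---|---|---|---|
| Contribution to $6R_4$ | $-\frac{41}2$ | $-\frac{11}2$ | $\frac{29}2$ | $-23$ | $\frac{27}4$ | $-\frac{39}4$ | $48$ | $\frac{27}2$ |

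Their sum is $24$. The four cyclic sums in Eq. (E1), multiplied by $\Omega$, give $\frac{51}2-\frac{85}2+30+11=24$.
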